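\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{On the Linearity of MDS Codes over Small Prime Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximum distance separable (MDS) code consists of $q^k$ words of length $k+d-1$ over $q$ symbols and has minimum distance $d$. Kokkala, Krotov, and \"Osterg{\aa}rd proved that a tuple of Latin hypercubes of prime order is linear whenever the three-dimensional restrictions of its pairs are linear. Using a computer classification of Graeco-Latin cubes, they deduced that for $q\in\{5,7\}$ and $k,d\geq 3$, all MDS codes are linear up to equivalence. Here their theorem on hypercubes is derived in a few lines from the observation that the symbols of a Latin hypercube of prime order can be labeled linearly in essentially at most one way. For $q=5$, the computer classification is also replaced by a short argument, so that the whole proof can be checked by hand. For $q=7$, the published classification of the codes with $k=d=3$ is still needed.
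\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\A$ be an alphabet of $q$ symbols. An $(n,M,d)_q$ \emph{code} is a set of $M$ words in $\A^n$ whose smallest pairwise Hamming distance is $d$. By the Singleton bound \cite{S64}, $M\leq q^{n-d+1}$, and the code is \emph{maximum distance separable (MDS)} when equality holds. Permuting the coordinates, and the symbols within each coordinate, gives an \emph{equivalent} code. A subspace of $\F_q^n$ is a \emph{linear} code.

Over small alphabets, there are few MDS codes with $d\geq3$. The uniqueness of the $(5,4^3,3)_4$ code is due to Alderson \cite{A06}. Kokkala and \"Osterg{\aa}rd \cite{KO15} found by computer that the $(5,q^3,3)_q$ code is also unique for $q=5$ and $q=7$. The main theorem of Kokkala, Krotov, and \"Osterg{\aa}rd \cite[Theorem~III.6]{KKO15} reduces the linearity of a tuple of Latin hypercubes of prime order to that of pairs of Latin cubes. Combined with \cite{KO15}, it shows that for these two alphabet sizes all $(k+d-1,q^k,d)_q$ codes with $k,d\geq 3$ are linear up to equivalence \cite[Theorem~III.7]{KKO15}. The case $q=5$ was recently applied to matroids by Kalantari and Khazaei \cite{KK26}.

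The proof in \cite{KKO15} uses four lemmas and has two stages. First, a rectangle function and a reconstruction argument show that each hypercube is linear by itself; for a version of this step over arbitrary groups, see Zaslavsky \cite[Theorem~8.8]{Z12}. Second, a functional equation shows that the linear forms of the different hypercubes fit together.

We give a shorter proof by using the functional equation first, as a uniqueness statement for labelings. One induction then treats the whole tuple, and rectangle functions, reconstruction, and the separate linearization of each hypercube are not needed. The uniqueness statement is folklore; variants appear in \cite[Lemma~III.5]{KKO15} and in \cite{BD21,KK26}. Comparing two linear restrictions on their intersection is also an existing idea, used for single hypercubes in \cite{KKO15} and for additive codes by Adriaensen and Ball \cite{AB23}.

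After the definitions in Section~\ref{sec:prel}, the paper has two parts. Section~\ref{sec:theory} proves the main theorem of \cite{KKO15}, for all primes and without using any earlier result. Section~\ref{sec:small} applies it to $q=5,7$. For $q=5$, we settle the base case of $(5,5^3,3)_5$ codes by hand; we know of no earlier computer-free proof. For $q=7$, we have no such argument and quote the base case from \cite{KO15}, as was done in \cite{KKO15}. The enumeration of $8$-ary codes in \cite{KKO15} is a separate result and is not considered here.

\section{Preliminaries} \label{sec:prel}

From now on, $q$ is a prime.

\subsection{Latin Hypercubes and MDS Codes}

A function $f:\A^k\to\A$ is a \emph{Latin hypercube} of order $q$ and dimension $k$ if it is a bijection in each argument when the others are fixed. We regard a tuple $F=(f_1,\dots,f_r)$ of Latin hypercubes as a map $\A^k\to\A^r$. Its \emph{graph} $\{(x,F(x)):x\in\A^k\}$ is a code with $k$ \emph{input} coordinates and $r$ \emph{output} coordinates. Fixing some inputs gives a \emph{restriction} of $F$. This is again a tuple of Latin hypercubes, and its coordinates are the remaining inputs and all the outputs.

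A code of size $q^k$ is MDS exactly when any choice of symbols in any $k$ coordinates occurs in one and only one codeword. A $(k+d-1,q^k,d)_q$ code is therefore the graph of a tuple of $d-1$ Latin hypercubes, and an $m$-dimensional restriction of two of them has an $(m+2,q^m,3)_q$ code as its graph. For $m=2$ and $m=3$, a pair with such a graph is a \emph{Graeco-Latin square} and a \emph{Graeco-Latin cube}, respectively.

\subsection{Labelings and Code Equivalence}

\begin{defn}
A \emph{labeling} assigns a bijection $\A\to\F_q$ to each coordinate. A code is \emph{affine} under a labeling if it becomes a coset of a subspace. A tuple of Latin hypercubes is \emph{affine} under a labeling if its graph is, that is, if it becomes an affine map. The tuple is \emph{linear} if it is affine under some labeling.
\end{defn}

Additive constants can be absorbed into the labels. Hence this notion of a linear tuple agrees with that of \cite{KKO15}, and a code is equivalent to a linear code exactly when it is affine under some labeling.

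\begin{defn}
Two labelings are \emph{compatible} at a coordinate if their bijections there differ by a map $x\mapsto ax+b$ with $a\neq 0$.
\end{defn}

An affine code or tuple stays affine when labels are replaced by compatible ones, and the restrictions of an affine tuple are affine.

\section{Theoretical Results} \label{sec:theory}

We first show that a linear tuple determines its labeling up to compatibility. This allows the labelings of overlapping restrictions to be merged.

\begin{lem} \label{lem:unique}
If a tuple of Latin hypercubes of prime order and dimension $k\geq2$ is affine under two labelings, then these are compatible at every coordinate.
\end{lem}
\begin{proof}
It suffices to consider one hypercube. Write it as $f(x)=a_0+\sum_{j=1}^k a_jx_j$ under the first labeling. The second labeling differs from the first by permutations $\alpha_1,\dots,\alpha_k$ at the inputs and $\beta$ at the output, so
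\[
\beta(f(x))=b_0+\sum_{j=1}^k b_j\alpha_j(x_j).
\]
For $j\geq 1$, the Latin property gives $a_j,b_j\neq0$. Increasing $x_j$ by $1$ and writing $z=f(x)$, we get
\[
\beta(z+a_j)-\beta(z)=b_j\bigl(\alpha_j(x_j+1)-\alpha_j(x_j)\bigr).
\]
Since $k\geq2$, every pair $(x_j,z)$ occurs, so both sides are constant. As $q$ is prime, each of $1$ and $a_j$ generates $(\F_q,+)$, and hence $\alpha_j$ and $\beta$ are affine.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem~III.6]{KKO15} with the case $k=3$ included. The hypercubes need not be orthogonal.

\begin{thm} \label{thm:main}
Let $F=(f_1,\dots,f_r)$, $r\geq2$, be a tuple of Latin hypercubes of prime order and dimension $k\geq3$. If all three-dimensional restrictions of all pairs $(f_i,f_j)$, $i\neq j$, are linear, then $F$ is linear.
\end{thm}
\begin{proof}
We use induction on $k$. For $k=3$, choose a labeling that makes $f_1$ affine. For each $i\geq2$, some labeling makes $(f_1,f_i)$ affine, and by Lemma~\ref{lem:unique} applied to $f_1$, it is compatible with ours at the inputs. Adopting its labels at the output of $f_i$ therefore makes $f_i$ affine.

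Let $k\geq4$, and let $F_j^a$ be the restriction of $F$ to $x_j=a$. Every $F_j^a$ is linear by induction. Fixing two inputs leaves dimension $k-2\geq2$, so Lemma~\ref{lem:unique} applies to all the restrictions below.

Pick a symbol $o$, and take labelings that make $F_1^o$ and $F_2^o$ affine. Both make the restriction to $x_1=x_2=o$ affine, so they are compatible at all coordinates that they share. Complete the labeling of $F_1^o$ with the labels of $F_2^o$ at the first input. This gives a labeling $\Lambda$ of all coordinates of $F$ under which both $F_1^o$ and $F_2^o$ are affine.

For any symbol $a$, take a labeling that makes $F_3^a$ affine. The restriction to $x_1=o$, $x_3=a$ shows that it is compatible with $\Lambda$ at every coordinate of $F_3^a$ other than the first input. The restriction to $x_2=o$, $x_3=a$ shows the same at the first input. So every $F_3^a$ is affine under $\Lambda$. With $y=(x_3,\dots,x_k)$, it follows that
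\[
F(x_1,x_2,y)=F(o,x_2,y)+F(x_1,o,y)-F(o,o,y),
\]
because the four points have the same value of $x_3$. Each term on the right is an affine function of $(x_1,x_2,y)$, so $F$ is affine under $\Lambda$.
\end{proof}

\begin{cor} \label{cor:reduction}
Let $q$ be a prime for which all Graeco-Latin cubes of order $q$ are linear. Then all $(k+d-1,q^k,d)_q$ codes with $k,d\geq3$ are equivalent to linear codes.
\end{cor}
\begin{proof}
Such a code is the graph of a tuple of $d-1\geq 2$ Latin hypercubes. The three-dimensional restrictions of its pairs are Graeco-Latin cubes, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Classification for Small Alphabets} \label{sec:small}

\subsection{Graeco-Latin Squares of Order $5$}

The next lemma is classical, and we prove it for completeness. The first step is an argument of Mann \cite{M44}. The last is the usual power-sum argument for complete mappings \cite{NR82}, which is also used in \cite{KK26}.

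\begin{lem} \label{lem:square}
Every Graeco-Latin square $(f,g)$ of order $5$ is linear.
\end{lem}
\begin{proof}
The five cells carrying a given symbol of $g$ form a transversal: they meet each row, column, and symbol of $f$ once. Suppose that $f$ has a $2\times2$ Latin subsquare. One of the five transversals avoids its four cells. This transversal has two cells in the rows of the subsquare, two in its columns, and two with its symbols. These six cells are distinct, since a cell with two of the three properties lies in the subsquare. This is a contradiction.

Regard the rows of $f$ as bijections from columns to symbols. For distinct rows $\rho,\rho'$, the permutation $\rho'\rho^{-1}$ has no fixed point and, by the above, no $2$-cycle, so it is a $5$-cycle. We can thus label the symbols and columns so that two rows are $y\mapsto y+2$ and $y\mapsto y+3$, and then all rows are even permutations. The other three rows send each $y$ to $y-1$, $y$, $y+1$ in some order, so they have five fixed points in total. In such a row, a cycle of length at least $3$ must run around all of $\F_5$. The row is therefore $y\mapsto y\pm1$, a product of two disjoint transpositions, or the identity, with $0$, $1$, or $5$ fixed points, respectively. The total can only be $5+0+0$. All rows are thus translations, and we can label them so that $f(x,y)=x+y$.

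A transversal now has the form $\{(x,\tau(x)) : x\in\F_5\}$, where both $\tau(x)$ and $x+\tau(x)$ permute $\F_5$. Since $\sum_x x=\sum_x x^2=0$, we have
\[
\sum_x\tau(x)=0,\qquad 2\sum_x x\tau(x)=\sum_x\bigl((x+\tau(x))^2-x^2-\tau(x)^2\bigr)=0.
\]
Write $\tau(x)=\sum_{i=0}^4c_ix^i$. Then $\sum_x\tau(x)=-c_4$ and $\sum_x x\tau(x)=-c_3$, so $c_4=c_3=0$. A quadratic polynomial does not permute $\F_5$, so $c_2=0$ as well. The five transversals given by $g$ are thus disjoint lines $y=cx+e$, which must have a common slope $c$. Labeling each symbol of $g$ by its value of $e$ gives $g(x,y)=y-cx$.
\end{proof}

\subsection{Graeco-Latin Cubes of Order $5$}

Let $C$ be a $(5,5^3,3)_5$ code. We consider its shortened codes and its punctured code,
\[
C_t=\{x\in\A^4:(x,t)\in C\},\qquad P=\bigcup_{t\in\A}C_t .
\]
The $C_t$ are disjoint $(4,5^2,3)_5$ codes, and $P$ is a $(4,5^3,2)_5$ code, that is, the graph of a Latin cube.

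\begin{lem} \label{lem:punctured}
A labeling that makes some $C_t$ affine also makes $P$ affine.
\end{lem}
\begin{proof}
After translating the labels, $C_t$ is linear. The columns of its parity check matrix represent four of the six one-dimensional subspaces of $\F_5^2$, and by row operations we may assume that the two missing ones are the coordinate axes. After scaling and permuting the four coordinates, $C_t$ is given by $u=v=0$, where
\[
u=\sum_{j=1}^4x_j,\qquad v=\sum_{j=1}^4 2^jx_j .
\]
Since $2$ has order $4$ in $\F_5^*$, indices may be read modulo $4$. If a word has $uv\neq0$, then its syndrome $(u,v)$ is a nonzero multiple of some $(1,2^j)$, so the word is at distance $1$ from $C_t\subseteq P$ and cannot lie in $P$. Hence
\begin{equation}
uv=0\quad\text{on } P. \label{eq:uv}
\end{equation}

Call a \emph{block} the set of five words of $P$ with prescribed symbols in two cyclically consecutive coordinates. On a block, each of the other two coordinates, say $x_j$ and $x_{j+1}$, runs through $\F_5$. So do $v-2^{j}u$ and $v-2^{j+1}u$, since on the block they are nonconstant affine functions of $x_{j+1}$ alone and of $x_j$ alone, respectively. Let $U$ and $V$ be the sets of nonzero values of $u$ and $v$ on the block. By \eqref{eq:uv},
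\[
-2^jU=\F_5^*\setminus V=-2^{j+1}U .
\]
Thus $U=2U$, so $U$ is either empty or all of $\F_5^*$. Consequently, exactly one of $u$ and $v$ vanishes on the whole block; we call it the \emph{type} of the block.

Every block has exactly one word in $C_t$, and two blocks that share a word outside $C_t$ have the same type. Let $B(a,b)$ be the block $x_1=a$, $x_2=b$. For each $c$, the block $x_4=c$, $x_1=a$ meets both $B(a,b)$ and $B(a,b')$, and for at least three values of $c$ it meets both outside $C_t$. So the type of $B(a,b)$ does not depend on $b$. The blocks $x_2=b$, $x_3=c$ show in the same way that it does not depend on $a$. As the blocks $B(a,b)$ cover $P$, the code $P$ lies in one of the hyperplanes $u=0$ and $v=0$. Having $5^3$ words, it equals that hyperplane.
\end{proof}

\begin{thm} \label{thm:cube}
Every Graeco-Latin cube of order $5$ is linear.
\end{thm}
\begin{proof}
Let $C$ be its graph. By Lemma~\ref{lem:square}, each $C_t$ is affine under some labeling. These five labelings all make $P$ affine by Lemma~\ref{lem:punctured}, so they are compatible by Lemma~\ref{lem:unique}. Under any one of them, the $C_t$ are therefore disjoint planes in the three-dimensional affine space $P$. Such planes are parallel, so they are the level sets of an affine function $\ell:P\to\F_5$. Label each symbol $t$ in the fifth coordinate by the value of $\ell$ on $C_t$. Then $C=\{(x,\ell(x)):x\in P\}$ is affine.
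\end{proof}

\subsection{Results}

For $q=7$ we use the following computational result. It is the only result that we assume without proof.

\begin{thm}[Kokkala and \"Osterg{\aa}rd \cite{KO15}] \label{thm:seven}
All $(5,7^3,3)_7$ codes are equivalent.
\end{thm}

\begin{thm} \label{thm:codes}
If $q\in\{5,7\}$ and $k,d\geq3$, then all $(k+d-1,q^k,d)_q$ codes are equivalent to linear codes.
\end{thm}
\begin{proof}
Graeco-Latin cubes of order $5$ are linear by Theorem~\ref{thm:cube}. Those of order $7$ are linear by Theorem~\ref{thm:seven}, since there is a Reed--Solomon code with parameters $(5,7^3,3)_7$. Now apply Corollary~\ref{cor:reduction}.
\end{proof}

The uniqueness results of \cite{KKO15} for these alphabets follow, now without computation when $q=5$.

\begin{cor}
Up to equivalence, there is exactly one $(6,5^4,3)_5$ code, and exactly one $(n,7^{n-2},3)_7$ code for each $n\in\{6,7,8\}$.
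\end{cor}
\begin{proof}
By Theorem~\ref{thm:codes}, it suffices to consider linear codes. Their parity check matrices are those whose columns represent distinct points of the projective line over $\F_q$. For the given lengths at most two points are omitted, and row operations act doubly transitively on the line.
\end{proof}

\end{document}
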